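\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}
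\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\DAM}{DAM}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Db}{D_b}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spc}{Spc}

\title{Periods of permutation modules by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallauer and Miller showed that a point in the spectrum of derived permutation modules over a finite group is periodic exactly when it is not closed.
We give a short proof from the definitions, which uses neither group cohomology nor any prior knowledge of the spectrum.
One of its lemmas also determines the restriction of isotropic points to Artin motives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

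\subsection{Periods}

Let $\cK$ be an essentially small tt-category.
Even if the suspensions of its unit are pairwise non-isomorphic, they need not remain so after localizing at a prime.
Gallauer~\cite{Gal25} uses this to divide the points of the spectrum $\Spc(\cK)$ into two kinds.

\begin{defn}
A prime $\cP\in\Spc(\cK)$ is \emph{periodic} if $\Sigma^d\unit\cong\unit$ in $\cK/\cP$ for some $d>0$.
These primes form the \emph{periodic locus} $\Per(\cK)$.
\end{defn}

\subsection{Permutation modules}

Now let $G$ be a finite group and $k$ a field of characteristic $p>0$.
We write $\cK(G)=\DPerm(G;k)^\omega$ for the homotopy category of bounded complexes of direct summands of finite-dimensional permutation $kG$-modules.
Every $p$-subgroup $H\leq G$ gives a prime $\gm(H)$, consisting of the complexes whose Brauer quotient at~$H$ is acyclic (Construction~\ref{cns:Psi}).
Our subject is the following result, in which (i)$\Leftrightarrow$(iii) is \cite[Theorem~8.5]{Gal25} and (ii)$\Leftrightarrow$(iii) is \cite[Corollary~7.31]{BG25a}.
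We prove both equivalences.

\begin{thrm}
\label{sta:main}
For $\cP\in\Spc(\cK(G))$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\cP$ is not periodic,
\item $\cP=\gm(H)$ for some $p$-subgroup $H\leq G$,
\item $\cP$ is a closed point.
\end{enumerate}
\end{thrm}

\subsection{Earlier work}

Gallauer first treated $p$-groups, and settled the general case with Miller in \cite[Appendix~B]{Gal25}.
Their argument has a light half and a heavy half.
The light half provides a representation sphere which is isomorphic to $\Sigma^{2[G:H]}\unit$ modulo~$\gm(H)$, by way of the `forerunners' of Miller and G\'omez--Miller~\cite{Mil25,GM26}.
The heavy half says that a non-closed point specializes to two closed points whose subgroups have different orders.
It is quoted from \cite[Remark~16.18]{BG25a}, near the end of Balmer and Gallauer's computation of the space $\Spc(\cK(G))$.
That computation classifies the points by the support varieties of Weyl groups, building on~\cite{BCR97}.
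It then reduces to elementary abelian subquotients and analyzes those by twisted cohomology.
G\'omez and Miller~\cite{GM26} have since determined the topology in another way, through a finitely generated twisted cohomology ring that captures the cohomology of all the Weyl groups.

We keep the idea of the light half, and write the sphere and its forerunners as explicit sums (Lemma~\ref{sta:sphere}).
Our contribution is to dispense with the computation of the spectrum.
Given a prime~$\cP$, we choose a minimal subgroup $S$ with $k(G/S)\notin\cP$, in the manner of Green's vertices.
Over~$S$ one may then ignore all orbits other than the fixed points.
What is left of the heavy half is settled by Gaussian elimination, and by the fact that there are no non-zero maps between complexes living in disjoint degrees.

\subsection{Contents}

Section~\ref{sec:fixed-points} sets up Brauer quotients and the sphere.
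Section~\ref{sec:devissage} contains the argument over~$S$, and Section~\ref{sec:locus} deduces Theorem~\ref{sta:main}.
These sections rely on nothing beyond textbook algebra and topology and the generalities listed below.

The application of the theorem in \cite[\S\,10]{Gal25} is that Vishik's isotropic points restrict to closed points on Artin motives, which are then identified.
In Section~\ref{sec:isotropic} we obtain this identification directly from Lemma~\ref{sta:dichotomy}.

\subsection{Conventions}
\label{sec:conventions}

Our terminology for tt-categories is that of~\cite{Bal05}.
The closure of a prime consists of the primes contained in it \cite[Proposition~2.9]{Bal05}, so closed points are the same as minimal primes.
If $\cI\subseteq\cK$ is a thick subcategory and $\hom_\cK(\cI,y)=0$, then $\hom_\cK(w,y)=\hom_{\cK/\cI}(w,y)$ for all~$w$, by the calculus of fractions.

Complexes are graded homologically, and $x_{\geq i}$ is the quotient of~$x$ by the subcomplex of its terms in degrees less than~$i$.
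The notation $L<S$ means that $L$ is a proper subgroup of~$S$.
For $S\leq G$, induction is left adjoint to restriction, and the projection formula reads
\begin{equation}
\label{eq:projection}
\Ind_S^G(w\otimes\Res^G_Sx)\cong\Ind_S^G(w)\otimes x.
\end{equation}
In particular, $\Ind_S^G\Res^G_Sx\cong k(G/S)\otimes x$.

\section{Fixed points}
\label{sec:fixed-points}

We start by recalling the Brauer quotient.
It is the modular fixed point functor of \cite[\S\,5]{BG25a}, except that we forget the action of the Weyl group.

\begin{cns}
\label{cns:Psi}
Let $H\leq G$ be a $p$-subgroup.
A morphism $k(X)\to k(Y)$ of permutation modules is a $G$-invariant matrix indexed by $Y\times X$.
Set $\Psi^Hk(X)=k(X^H)$, and send a matrix to its $Y^H\times X^H$ block.
This respects composition: if $x$ and $z$ are $H$-fixed, the summands of $\sum_yb_{zy}a_{yx}$ are constant on $H$-orbits, and each non-trivial orbit has size divisible by~$p$.
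It also respects direct sums and tensor products.
Extending to summands and complexes, we obtain a tt-functor
\[
\Psi^H\colon\cK(G)\to\Db(k)
\]
which is compatible with restriction to subgroups containing~$H$.
Its kernel is denoted by~$\gm(H)$.
This ideal is prime by the K\"unneth formula, and it depends only on the conjugacy class of~$H$.
\end{cns}

\begin{rmk}
\label{rmk:non-periodic}
No prime $\cQ\subseteq\gm(H)$ is periodic, because $\Psi^H$ factors through $\cK(G)/\cQ$ and $\Sigma^dk\not\cong k$ in $\Db(k)$ for $d>0$.
\end{rmk}

\begin{cns}
\label{cns:partitions}
Let $\Omega$ be a finite set with at least two elements.
Let $C(\Omega)$ be the complex with basis in degree~$j$ the ordered partitions $(B_1,\dots,B_j)$ of~$\Omega$ into non-empty blocks, and with differential
\[
(B_1,\dots,B_j)\longmapsto\sum_{i=1}^{j-1}(-1)^{i-1}(B_1,\dots,B_i\cup B_{i+1},\dots,B_j).
\]
Such a partition amounts to a chain $B_1\subset B_1\cup B_2\subset\cdots$ of $j-1$ proper non-empty subsets.
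Hence $C(\Omega)$ is the augmented chain complex of the barycentrically subdivided boundary of the simplex on~$\Omega$, shifted up by two.
That boundary is a sphere of dimension $|\Omega|-2$.
So the homology of $C(\Omega)$ is one-dimensional and sits in the top degree~$|\Omega|$.
It is spanned by the fundamental cycle, which is the alternating sum of all orderings of~$\Omega$.
\end{cns}

We apply this to $\Omega=G\times\{0,1\}$, with $G$ acting by left multiplication.
Then $C:=C(\Omega)$ is an object of~$\cK(G)$.
The next statement is a combinatorial form of the one used by Gallauer and Miller in \cite[Appendix~B]{Gal25}.

\begin{lem}
\label{sta:sphere}
For each $p$-subgroup $H\leq G$ there is a morphism $f_H\colon\Sigma^{2[G:H]}\unit\to C$ in $\cK(G)$ whose cone belongs to~$\gm(H)$.
\end{lem}

\begin{proof}
For any subgroup $K\leq G$, the $K$-fixed ordered partitions of~$\Omega$ are the ordered partitions of the orbit set $K\backslash\Omega=(K\backslash G)\times\{0,1\}$.
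They span a subcomplex $C(K\backslash\Omega)$ of~$C$.
Let $z_K$ be its fundamental cycle, of degree $2[G:K]$, normalized so that the orderings of the form
\[
(O_1,0),\ (O_1,1),\ (O_2,0),\ (O_2,1),\ \dots
\]
have coefficient~$1$.
This is consistent because any two of them differ by an even permutation.
It follows that $gz_K=z_{gKg^{-1}}$ for $g\in G$.
Therefore
\[
f_H:=\sum_{K\leq G,\ |K|=|H|}z_K
\]
is a $G$-invariant cycle, that is, a morphism $\Sigma^{2[G:H]}\unit\to C$.
Each partition occurring in~$z_K$ has stabilizer exactly~$K$, so it is $H$-fixed only if $K=H$.
Thus $\Psi^H(f_H)$ is the cycle~$z_H$, which spans the homology of $\Psi^HC=C(H\backslash\Omega)$.
\end{proof}

\section{D\'evissage}
\label{sec:devissage}

In this section $S$ is a finite $p$-group.
Each $k(S/L)$ has one-dimensional socle and is therefore indecomposable.
By Krull--Schmidt, all objects of $\cK(S)$ are then complexes of permutation modules.

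\begin{notn}
Let $\cI_S\subseteq\cK(S)$ be the thick subcategory generated by the $k(S/L)$ with $L<S$.
It is a tt-ideal, since $S/L\times X$ has no fixed point for any $S$-set~$X$.
\end{notn}

\begin{lem}
\label{sta:dichotomy}
Let $x\in\cK(S)$.
\begin{enumerate}[(a)]
\item If $\Psi^Sx=0$ then $x\in\cI_S$.
\item If $\Psi^Sx\neq0$ then there are a complex $F\in\cK(S)$ concentrated in degrees $\geq1$ and a morphism $\xi\colon F\to\unit$ in $\cK(S)/\cI_S$ with the following property: every exact functor on $\cK(S)/\cI_S$ that kills~$x$ sends $\xi$ to a split epimorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x_i=T_i\oplus U_i$, where $S$ acts trivially on~$T_i$ and $U_i$ is a sum of modules $k(S/L)$ with $L<S$.
Then $\Psi^Sx$ has terms~$T_i$, and its differentials are the components $T_i\to T_{i-1}$ of those of~$x$.
If one of these components is non-zero, Gaussian elimination splits a contractible summand $k\xrightarrow{\sim}k$ off~$x$.
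So we may assume that they all vanish.
In case~(a) this forces $T_i=0$ for all~$i$, hence $x\in\cI_S$.

In case~(b), shift $x$ so that $T_0\neq0$ and $T_i=0$ for $i<0$.
We now work in $\cK(S)/\cI_S$.
There $x\cong x_{\geq0}$, which is the cone of the morphism
\[
\delta\colon\Sigma^{-1}x_{\geq1}\to x_0
\]
given by the differential $x_1\to x_0$.
That differential vanishes in the quotient: its component $T_1\to T_0$ is zero, and $U_0,U_1\in\cI_S$.
The exact triangle
\[
x_1\to\Sigma^{-1}x_{\geq1}\to\Sigma^{-1}x_{\geq2}\to\Sigma x_1
\]
therefore shows that $\delta$ factors through a morphism $F:=\Sigma^{-1}x_{\geq2}\to x_0$.
A functor that kills $x$ inverts~$\delta$, and so makes $F\to x_0$ a split epimorphism.
Take for $\xi$ its composite with the projection of~$x_0$ onto a summand $k$ of~$T_0$.
\end{proof}

\begin{exa}
Let $S=C_p$ and let $x$ be the exact complex $k\to kS\to kS\to k$.
Then $F\cong\Sigma^2\unit$ modulo~$\cI_S$, and $\xi\colon\Sigma^2\unit\to\unit$ has cone~$x$.
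Killing $x$ produces the familiar $2$-periodicity of cyclic groups.
\end{exa}

\begin{lem}
\label{sta:generation}
Let $y\in\cK(S)$ satisfy $\Psi^Ly=0$ for all $L<S$.
\begin{enumerate}[(a)]
\item We have $\hom_{\cK(S)}(\cI_S,y)=0$.
\item If $x\in\cK(S)$ and $\Psi^Sx\neq0$, then $y$ belongs to the tt-ideal $\cJ$ generated by $\cI_S$ and~$x$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) by induction on~$|S|$.
Let $L<S$.
The object $\Res^S_Ly$ lies in~$\cI_L$ by Lemma~\ref{sta:dichotomy}(a), and it receives no non-zero map from~$\cI_L$ by induction.
So it is zero.
By adjunction, $\hom(\Sigma^ik(S/L),y)=0$ for all~$i$, as required.

For~(b), take $\xi\colon F\to\unit$ from Lemma~\ref{sta:dichotomy}(b) and consider
\[
\xi^{\otimes m}\otimes y\colon F^{\otimes m}\otimes y\to y
\]
in $\cK(S)/\cI_S$.
By~(a), this morphism is represented by a chain map.
As $F^{\otimes m}$ lives in degrees $\geq m$ and $y$ is bounded, the chain map is zero for large~$m$.
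But in $\cK(S)/\cJ$ the morphism $\xi$ is a split epimorphism, hence so is $\xi^{\otimes m}\otimes y$.
We conclude that $y=0$ in $\cK(S)/\cJ$.
\end{proof}

\begin{rmk}
Part~(a) of each lemma is known, and is proved here to keep the argument self-contained.
The first is in \cite[Example~7.30]{BG25a}.
The second amounts to the conservativity of Brauer quotients, for which see \cite{Bou98} and \cite[Theorem~2.11]{BG25a}.
Deducing membership in an ideal from $\otimes$-nilpotence of a morphism is a standard device, used for example in~\cite{Tho97}.
\end{rmk}

\section{The periodic locus}
\label{sec:locus}

We return to an arbitrary finite group~$G$.
No prime contains $k(G/G)=\unit$, so a subgroup as in the next statement always exists.

\begin{prop}
\label{sta:vertex}
Let $\cP\in\Spc(\cK(G))$ and let $S\leq G$ be minimal with $k(G/S)\notin\cP$.
Then $S$ is a $p$-group and $\gm(S)\subseteq\cP$.
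If this inclusion is strict then $\cP$ is periodic.
\end{prop}

\begin{proof}
If $S'\leq S$ is a Sylow $p$-subgroup then $k(G/S)$ is a summand of $k(G/S')$, so $S'=S$ by minimality.
Minimality also gives $\Ind_S^G(\cI_S)\subseteq\cP$.
Since $\cP$ is prime and $k(G/S)\notin\cP$, the projection formula yields
\begin{equation}
\label{eq:detect}
\Ind_S^G\Res^G_Sy\in\cP\quad\Longrightarrow\quad y\in\cP
\end{equation}
for every $y\in\cK(G)$.
If $y\in\gm(S)$ then $\Res^G_Sy\in\cI_S$ by Lemma~\ref{sta:dichotomy}(a), and so $y\in\cP$.
This proves $\gm(S)\subseteq\cP$.

Suppose now that $x\in\cP\smallsetminus\gm(S)$.
Let $\cJ\subseteq\cK(S)$ be the tt-ideal generated by $\cI_S$ and $\Res^G_Sx$.
As a thick subcategory it is generated by $\cI_S$ and the objects $w\otimes\Res^G_Sx$, so $\Ind_S^G(\cJ)\subseteq\cP$ by~\eqref{eq:projection}.
With the morphisms of Lemma~\ref{sta:sphere}, set
\[
y=\bigotimes_{L<S}\cone(f_L).
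\]
Then $\Psi^Ly=0$ for all $L<S$.
Lemma~\ref{sta:generation}(b) gives $\Res^G_Sy\in\cJ$, and \eqref{eq:detect} gives $y\in\cP$.
Hence the product is not empty and $\cone(f_L)\in\cP$ for some $L<S$.
We also have $\cone(f_S)\in\gm(S)\subseteq\cP$.
Thus both arrows in
\[
\Sigma^{2[G:L]}\unit\xrightarrow{\ f_L\ }C\xleftarrow{\ f_S\ }\Sigma^{2[G:S]}\unit
\]
are invertible in $\cK(G)/\cP$.
Since $[G:L]>[G:S]$, the prime $\cP$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sta:main}]
Proposition~\ref{sta:vertex} gives (i)$\Rightarrow$(ii).
It also gives (iii)$\Rightarrow$(ii), closed points being minimal primes.
Remark~\ref{rmk:non-periodic} gives (ii)$\Rightarrow$(i).

For (ii)$\Rightarrow$(iii), let $\cQ\subseteq\gm(H)$ be a prime.
It is not periodic (Remark~\ref{rmk:non-periodic}), so $\cQ=\gm(S)$ for some $p$-subgroup~$S$.
Then $\Psi^H$ inverts both $f_S$ and~$f_H$, which forces $|S|=|H|$.
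Moreover, $k(G/H)$ lies outside $\gm(H)$, hence outside $\gm(S)$, so $S$ fixes a point of~$G/H$.
Therefore $S$ is conjugate to~$H$ and $\cQ=\gm(H)$.
\end{proof}

\begin{rmk}
In \cite[Theorem~8.5]{Gal25} the result is also restated in terms of the decomposition $\Spc(\cK(G))=\coprod_{(H)}\cV_{\Weyl{G}{H}}$ of \cite[Theorem~2.10]{BG25a}.
Here $(H)$ runs through conjugacy classes of $p$-subgroups, $\Weyl{G}{H}=N_G(H)/H$, and $\cV_W=\Spc(\Db(kW))$.
The stratum $\cV_{\Weyl{G}{H}}$ consists of the point $\gm(H)$ and the projective support variety $V_{\Weyl{G}{H}}$.
In this notation Theorem~\ref{sta:main} reads
\[
\Per(\cK(G))=\coprod_{(H)}V_{\Weyl{G}{H}}.
\]
\end{rmk}

\section{Isotropic points}
\label{sec:isotropic}

The proof of the main theorem is complete.
In this last section we recover its motivic consequences from \cite[\S\S\,9--10]{Gal25}.

\begin{notn}
For a profinite group~$G$ we define $\cK(G)$ using finite continuous $G$-sets.
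It is the filtered union of the full subcategories $\cK(G/N)$, for $N$ open and normal.
Construction~\ref{cns:Psi} applies to any closed pro-$p$-subgroup~$H$, and $\gm(H)\cap\cK(G/N)=\gm(HN/N)$.
\end{notn}

The passage to the limit is as in \cite{BG25b} and \cite[\S\,9]{Gal25}.

\begin{cor}
\label{sta:profinite}
Theorem~\ref{sta:main} holds for profinite~$G$, with $H$ a closed pro-$p$-subgroup.
\end{cor}

\begin{proof}
The prime $\gm(H)$ is non-periodic as before, and it is minimal because each $\gm(HN/N)$ is.
Now let $\cP$ be any prime and put $\cP_N=\cP\cap\cK(G/N)$.
The sets of $p$-subgroups $H_N\leq G/N$ with $\gm(H_N)\subseteq\cP_N$ are finite and non-empty (Proposition~\ref{sta:vertex}), and they form an inverse system.
An element of the limit defines $H\leq G$ with $\gm(H)\subseteq\cP$.
If $\cP$ is closed, this is an equality.
If $\cP$ is non-periodic then so is each~$\cP_N$.
Each $\cP_N$ is then minimal, and again we have equality.
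\end{proof}

From now on, $k=\ZZ/p$ and $\EE/\FF$ is an extension of fields of characteristic zero.
We write $\tilde\EE=\EE(t_1,t_2,\dots)$, and $G_\FF$ for the absolute Galois group of~$\FF$.

\begin{rmk}
\label{rmk:motives}
We need the following facts about motives.
\begin{enumerate}[(a)]
\item The compact Artin motives $\DAM(\FF;k)^\omega\subseteq\DM(\FF;k)^\omega$ form a tt-category equivalent to $\cK(G_\FF)$; see \cite[Proposition~3.4.1]{Voe00} and~\cite{BG23}.
The equivalence is induced, on bounded complexes, by viewing a finite correspondence between finite \'etale $\FF$-schemes as a matrix indexed by their geometric points.
Extending the base field does not change these matrices, so it corresponds to restriction along the map of Galois groups.
\item Let $\cT=\DM(\tilde\EE/\tilde\EE;k)^\omega$ be Vishik's category of compact isotropic motives.
It receives a tt-functor from $\DM(\tilde\EE;k)^\omega$ which kills the motives of varieties all of whose closed points have degree divisible by~$p$.
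The kernel of the composite $\DM(\FF;k)^\omega\to\DM(\tilde\EE;k)^\omega\to\cT$ is a prime, the \emph{isotropic point} $\cP_{\mathrm{iso}}(\EE)$~\cite{Vis24}.
In particular, $\unit\neq0$ in~$\cT$.
\item If $A\in\cT$ is the image of a Chow motive then $\hom_\cT(A,\Sigma^iA)=0$ for all $i>0$.
Indeed, $A$ lies in the heart of a weight structure \cite[Proposition~5.7]{Vis24}.
\end{enumerate}
\end{rmk}

The weight structure in~(c) is also the motivic input of Gallauer's argument, and Sparks~\cite{Spa25} uses weight structures to compute spectra of isotropic motives.

\begin{prop}
Let $H$ be a Sylow pro-$p$-subgroup of the image of $G_\EE\to G_\FF$.
Then
\[
\cP_{\mathrm{iso}}(\EE)\cap\DAM(\FF;k)^\omega=\gm(H).
\]
In particular, this is a closed point of $\Spc(\DAM(\FF;k)^\omega)$.
\end{prop}

\begin{proof}
The group $\Gamma=G_{\tilde\EE}$ surjects onto~$G_\EE$, so $H$ is the image of a Sylow pro-$p$-subgroup $\tilde H\leq\Gamma$.
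The preimage of $\gm(\tilde H)$ under restriction along $\Gamma\to G_\FF$ is~$\gm(H)$.
By Remark~\ref{rmk:motives}(a), it therefore suffices to show that $\Phi\colon\cK(\Gamma)\to\cT$ has kernel~$\gm(\tilde H)$.

Let $x\in\cK(G)$ for a finite quotient $G$ of~$\Gamma$, and let $S\leq G$ be the image of~$\tilde H$, a Sylow $p$-subgroup.
We have to see that $\Phi(x)=0$ if and only if $\Psi^Sx=0$.
Consider the exact functor
\[
\Theta=\Phi\circ\Ind_S^G\colon\cK(S)\to\cT.
\]
It sends $k(S/L)$ to the motive of a field extension of degree $[G:L]$, so it kills~$\cI_S$.
Since $[G:S]$ is prime to~$p$, the object $A=\Theta(\unit)$ has $\unit$ as a summand.
Hence $A\neq0$, and $\Theta(\Res^G_Sx)\cong A\otimes\Phi(x)$ vanishes exactly when $\Phi(x)$ does.

If $\Psi^Sx=0$, Lemma~\ref{sta:dichotomy}(a) now gives $\Phi(x)=0$.
Suppose that $\Psi^Sx\neq0$ and $\Phi(x)=0$.
By Lemma~\ref{sta:dichotomy}(b), $A$ is a retract of $\Theta(F)$ for a complex $F$ in degrees~$\geq1$.
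But $\Theta(F)$ is an iterated extension of objects $\Sigma^iA$ with $i\geq1$, so $\hom_\cT(A,\Theta(F))=0$ by Remark~\ref{rmk:motives}(c).
This contradicts $A\neq0$.
The last assertion follows from Corollary~\ref{sta:profinite}.
\end{proof}

\end{document}
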